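\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,mathrsfs}

\title{Icons by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\phi}{\varphi}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\C}{\mathscr C}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\bicat}{\mathbf{Bicat}_{\mathbf 2}}
\newcommand{\two}{\mathbf{2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{preremark}[theorem]{Remark}
\newenvironment{remark}{\begin{preremark}\rm}{\end{preremark}}
\newtheorem{predefinition}[theorem]{Definition}
\newenvironment{definition}{\begin{predefinition}\rm}{\end{predefinition}}
\newenvironment{proof}{\noindent{\sc Proof:} }{~\hfill$\Box$\vskip 10pt}

\begin{document}

\maketitle

\begin{abstract}
Lack showed that bicategories, lax functors, and icons form a 2-category,
and that among the oplax natural transformations between 2-functors the icons
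are exactly the costrict ones: those satisfying the interchange law with every
transformation that can follow them.

We prove both theorems using ordinary category theory. For the first, we
exhibit icons as the natural transformations between certain functors. For the
second, we replace the lax Gray tensor product used in the original proof by
the action of a category on its own arrows.
\end{abstract}

\section{Introduction}

A natural transformation between functors has one component for each object.
An oplax natural transformation between morphisms of bicategories has a 1-cell
for each object and a 2-cell for each 1-cell, and the 1-cells are a source of
trouble: they need not compose associatively, and even when they do, the
interchange law can fail. An {\em icon} retains only the 2-cells.

How much does this repair, and could one have retained more? The two central
theorems of Lack's paper \cite{Icons} answer these questions. Icons are the
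2-cells of a 2-category of bicategories and lax functors
\cite[Theorem~3.2]{Icons}; and an oplax natural transformation between
2-functors is {\em costrict} precisely when it is an icon
\cite[Theorem~5.1]{Icons}. We prove each in its original generality, on the
basis of the following two observations.

\paragraph{Icons are ordinary natural transformations.}
The objects, 1-cells, and composable pairs of a bicategory $\A$ are the
objects of a category $T\A$. A lax functor $F$ gives a functor $TF$, and a
natural transformation $TF\to TG$ turns out to be the same thing as an icon
$F\to G$. There is then no need to check that icons are closed under
composition or whiskering, or that they obey the laws of a 2-category. The
direct verification is itself routine, so the saving here is a modest one;
but we obtain in addition a locally fully faithful 2-functor into $\Cat$.

\paragraph{Costrictness can be tested on a single element of a set.}
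The substantial half of the second theorem is that a costrict transformation
$\alpha$ has identity components. The only earlier proof we know, that of
\cite{Icons}, describes the lax Gray tensor product $\two\otimes\B$ by
generators and relations, and uses the fact that two particular words give
different 1-cells in it. We let the 1-cells of $\B$ act on one another by
composition instead. Evaluated at one element, the interchange law then reads
$1=\alpha_A$. No tensor product, presentation, or normal form is involved, and
there are no axioms to check.

\medskip

Sections~\ref{sect:two-category} and~\ref{sect:costrict} contain the two
proofs, and may be read in either order. Section~\ref{sect:alternatives}
describes earlier approaches and the origins of the ideas we use.

\section{Bicategorical preliminaries}

Bicategories are small, relative to some universe. We write $\cdot$ for
vertical composition of 2-cells, and $*$ for horizontal composition of 1-cells
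or 2-cells, often shortening $g*f$ to $gf$.

A lax functor $F:\A\to\B$ acts on objects and on hom-categories, and has
constraints $\phi_{g,f}:Fg*Ff\to F(gf)$, natural in $g$ and $f$, and
$\phi^0_A:1_{FA}\to F1_A$. We use $\psi$ for the constraints of a lax functor
$G$, and $\chi$ for those of $H$. The one result we quote is B\'enabou's
\cite{Benabou}, which is also the starting point in \cite{Icons}: bicategories
and lax functors form a category, in which identities have identity
constraints, and a composite $HF$ has constraints
$H\phi_{g,f}\cdot\chi_{Fg,Ff}$ and $H\phi^0_A\cdot\chi^0_{FA}$.

\begin{definition}
Let $F,G:\A\to\B$ be lax functors. An {\em icon} $\alpha:F\to G$ can exist only
if $F$ and $G$ agree on objects. It is then a family of 2-cells
$\alpha_f:Ff\to Gf$, natural in the 1-cell $f$, such that
\begin{align}
\alpha_{gf}\cdot\phi_{g,f} &= \psi_{g,f}\cdot(\alpha_g*\alpha_f),
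\tag{I1}\\
\alpha_{1_A}\cdot\phi^0_A &= \psi^0_A. \tag{I2}
\end{align}
\end{definition}

Now suppose that $F$ and $G$ are 2-functors between 2-categories. An
{\em oplax natural transformation} $\alpha:F\to G$ has {\em components}
$\alpha_A:FA\to GA$, and {\em constraints}
$\alpha_f:\alpha_B*Ff\to Gf*\alpha_A$ for $f:A\to B$. These satisfy
\begin{align}
\alpha_{f'}\cdot(\alpha_B*F\rho) &= (G\rho*\alpha_A)\cdot\alpha_f, \tag{O0}\\
\alpha_{gf} &= (Gg*\alpha_f)\cdot(\alpha_g*Ff), \tag{O1}\\
\alpha_{1_A} &= 1_{\alpha_A} \tag{O2}
\end{align}
for all 2-cells $\rho:f\to f'$, composable pairs $(g,f)$, and objects $A$. It
is {\em pseudonatural} if the constraints are invertible. When the components
are identities, the three axioms become naturality, (I1), and (I2). Thus the
icons between 2-functors are the oplax natural transformations with identity
components.

The composite of $\alpha:F\to G$ and $\gamma:G\to L$ is given by
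$$(\gamma\circ\alpha)_A=\gamma_A*\alpha_A,\qquad
(\gamma\circ\alpha)_f=(\gamma_f*\alpha_A)\cdot(\gamma_B*\alpha_f).$$
For a 2-functor $H$, one forms $H\alpha$ by applying $H$ to the components and
constraints of $\alpha$, and $\beta F$ has components $\beta_{FA}$ and
constraints $\beta_{Ff}$.

\begin{definition}
An oplax natural transformation $\alpha:F\to G:\A\to\B$ between 2-functors is
{\em costrict} if the interchange law
$$\beta G\circ H\alpha=K\alpha\circ\beta F$$
holds for every 2-category $\C$, all 2-functors $H,K:\B\to\C$, and every oplax
natural transformation $\beta:H\to K$.
\end{definition}

\section{The 2-category}
\label{sect:two-category}

For a bicategory $\A$, let $\A_0$ be the discrete category on its objects,
$\A_1$ the coproduct of the categories $\A(A,B)$, and $\A_2$ the coproduct of
the categories $\A(B,C)\times\A(A,B)$. There are four functors into $\A_1$
which we call the {\em operations}: the functor $j:\A_0\to\A_1$ giving
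identities, composition $M:\A_2\to\A_1$, and the two projections
$P,Q:\A_2\to\A_1$.

A lax functor $F:\A\to\B$ induces functors $\A_n\to\B_n$, all denoted by $F$.
For each operation $w$ it has a comparison
$$\phi^w_x:w(Fx)\to F(wx),$$
natural in $x$. This is $\phi^0$ for $j$, it is $\phi$ for $M$, and it is the
identity for $P$ and $Q$. In all four cases the comparison for a composite
$HF$ is $H\phi^w_x\cdot\chi^w_{Fx}$.

To form $T\A$, take the disjoint union of $\A_0$, $\A_1$, and $\A_2$, and add
a new arrow $(w,\theta):x\to h$ for each operation $w$, each object $x$ in its
domain, and each arrow $\theta:wx\to h$ of $\A_1$. Compose new arrows with old
ones $\sigma:x'\to x$ and $\rho:h\to h'$ by the rule
$$\rho\,(w,\theta)\,\sigma=(w,\;\rho\cdot\theta\cdot w\sigma).$$
No two new arrows are composable, and each $w$ is a functor, so $T\A$ is a
category.

Define $TF:T\A\to T\B$ to be $F$ on each $\A_n$, and put
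$$TF(w,\theta)=(w,\;F\theta\cdot\phi^w_x).$$
This respects the rule above because
$F(w\sigma)\cdot\phi^w_{x'}=\phi^w_x\cdot w(F\sigma)$, so $TF$ is a functor.
Clearly $T1=1$, and $T(HF)=TH\,TF$ since both send $(w,\theta)$ to
$(w,\;HF\theta\cdot H\phi^w_x\cdot\chi^w_{Fx})$.

\begin{proposition}\label{prop:natural}
For lax functors $F,G:\A\to\B$, restriction to $\A_1$ is a bijection from
natural transformations $TF\to TG$ to icons $F\to G$.
\end{proposition}

\begin{proof}
For $x\in\A_n$, any arrow $\alpha_x:Fx\to Gx$ of $T\B$ lies in $\B_n$. Each
new arrow $(w,\theta)$ of $T\A$ is $(w,1_{wx})$ followed by the old arrow
$\theta$. So a natural transformation $TF\to TG$ amounts to a natural
transformation $F\to G:\A_n\to\B_n$ for each $n=0,1,2$, subject to naturality
at the arrows $(w,1_{wx})$, which says that
\begin{equation}\label{eq:natural}
\alpha_{wx}\cdot\phi^w_x=\psi^w_x\cdot w(\alpha_x).
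\end{equation}
Since $\B_0$ is discrete, the part with $n=0$ exists just when $F$ and $G$
agree on objects, and is then the identity. The part with $n=1$ is a natural
family $\alpha_f:Ff\to Gf$. For $w=P$ and $w=Q$, equation \eqref{eq:natural}
says that the part with $n=2$ is $\alpha_{(g,f)}=(\alpha_g,\alpha_f)$, which is
automatically natural. For $w=M$ and $w=j$, it is then (I1) and (I2).
\end{proof}

Whenever one has a functor $T$ from a category to the underlying category of
$\Cat$, the domain becomes a 2-category on taking the 2-cells $F\to G$ to be
the natural transformations $TF\to TG$, composed as in $\Cat$. In our case
these 2-cells are the icons. Looking at components in $\A_1$, we see that
identity icons have identity components, that vertical composition is
$(\gamma\cdot\alpha)_f=\gamma_f\cdot\alpha_f$, and that whiskering by lax
functors is $(H\alpha K)_f=H(\alpha_{Kf})$. These are the composition laws of
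\cite{Icons}, and we have proved:

\begin{theorem}
Bicategories, lax functors, and icons, with their usual compositions, form a
2-category $\bicat$. Moreover $T:\bicat\to\Cat$ is a locally fully faithful
2-functor.
\end{theorem}

\section{Costrictness}
\label{sect:costrict}

In this section we work with 2-categories and 2-functors. Take oplax natural
transformations $\alpha:F\to G:\A\to\B$ and $\beta:H\to K:\B\to\C$. Comparing
components and constraints, the interchange law for $\alpha$ and $\beta$
consists of the equations
\begin{align}
\beta_{GA}*H\alpha_A &= K\alpha_A*\beta_{FA}, \label{eq:components}\\
(\beta_{Gf}*H\alpha_A)\cdot(\beta_{GB}*H\alpha_f) &=
(K\alpha_f*\beta_{FA})\cdot(K\alpha_B*\beta_{Ff}) \label{eq:constraints}
\end{align}
for all objects $A$ and 1-cells $f:A\to B$ of $\A$.

One direction is immediate, and here we argue as in \cite{Icons}. If $\alpha$
is an icon, then both sides of \eqref{eq:components} are $\beta_{FA}$, while
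\eqref{eq:constraints} reduces to
$$\beta_{Gf}\cdot(\beta_{FB}*H\alpha_f)=(K\alpha_f*\beta_{FA})\cdot\beta_{Ff}.$$
This is (O0) for $\beta$, at the 2-cell $\alpha_f:Ff\to Gf$. So icons are
costrict.

For the converse we need one well-chosen $\beta$. For each object $X$ of $\B$,
let $KX$ be the set of all 1-cells of $\B$ with codomain $X$. Let $\C$ be the
2-category whose objects are these sets and a one-element set $1$, whose
1-cells are all functions between them, and which has {\em exactly one} 2-cell
from any function to any parallel function. In $\C$, a required 2-cell always
exists, and an equation between parallel 2-cells always holds. Thus any
functor between the underlying categories of $\B$ and $\C$ extends uniquely to
a 2-functor, and any family of components between two such extends uniquely to
an oplax natural transformation.

Let $H:\B\to\C$ be constant at $1$. Make $K$ into a functor, and so a
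2-functor, by composition: $(Kg)(x)=gx$. Let $\beta:H\to K$ be the
transformation whose component $\beta_X:1\to KX$ picks out $1_X$.

Suppose that $\alpha$ is costrict, so that \eqref{eq:components} holds for
this $\beta$. Its two sides are functions $1\to KGA$. The left side picks out
$1_{GA}$, and the right side picks out $(K\alpha_A)(1_{FA})=\alpha_A$. Hence
$$\alpha_A=1_{GA}$$
for every $A$; in particular $FA=GA$. So $\alpha$ is an icon, and we have
proved:

\begin{theorem}
The costrict oplax natural transformations between 2-functors are precisely
the icons.
\end{theorem}

\begin{remark}
Every 2-cell of $\C$ is invertible, so our $\beta$ is pseudonatural. It depends
only on the underlying category of $\B$, and only \eqref{eq:components} was
used. Thus equality of components in the interchange law, for this one
pseudonatural $\beta$, already implies the whole law for every oplax $\beta$.
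It follows too that a pseudonatural $\alpha$ satisfies interchange with all
pseudonatural $\beta$ if and only if it is an icon with invertible constraints.
\end{remark}

\section{Alternative approaches}
\label{sect:alternatives}

\subsection{Constructions of the 2-category}

The construction in \cite[Section~3]{Icons} is direct, with the verifications
largely left to the reader; there is a textbook account in
\cite[Section~4.6]{JY}. In \cite[Section~6]{Icons} the 2-category is also
obtained from the pseudo double categories of Grandis and Par\'e \cite{GP},
and, following Lack and Paoli \cite{LP}, from a 2-monad on $\Cat$-enriched
graphs.

The principle behind $T\A$ is well known. It is the Grothendieck construction
of the diagram formed by the four operations, and can be seen as a small
fragment of a category of operators in the style of May and Thomason
\cite{MT}. Lack and Paoli \cite{LP} identify icons between normal
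homomorphisms with modifications between maps of 2-nerves. Closer still, in the
$\infty$-categorical setting Blans and Blom \cite[Appendix~A]{BB} take natural
transformations over $\Delta$, between functors of Grothendieck constructions,
as their definition of icon. Our version keeps just enough of $\Delta$ to state
the icon axioms. In that fragment no two operations can be composed, which is
why associativity isomorphisms and coherence play no part, and every natural
transformation automatically lies over the base.

\subsection{The Gray tensor product}

The plan of finding a single $\beta$ whose naturality squares commute only at
identities is Lack's. He takes the universal transformation out of $\B$, with
values in the lax Gray tensor product $\two\otimes\B$ of \cite{Gray}. This
requires one to construct that 2-category and to know when its 1-cells are
equal. For the pseudo version of the tensor product, Bourke and Gurski
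\cite{BG} show how to avoid a presentation, using a factorization that they
attribute to Lack: one starts from the funny tensor product and pulls back the
2-cells of the cartesian product. That route still calls for a description of
the 1-cells of the funny tensor product.

The simplification in Section~\ref{sect:costrict} comes from giving up
universality, which the theorem does not need. The functor $K$ is the Cayley
representation of a category, due to Eilenberg and Mac~Lane \cite{EM}, and
distinguishing two words by their action on a set is the device familiar from
van der Waerden's treatment of free products \cite{vdW}. Inserting a unique
2-cell between parallel 1-cells is also standard. What we have added is the
observation that these together supply the required test for costrictness.

\end{document}
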